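\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{evaluation}{Evaluation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cross}{cr}
\DeclareMathOperator{\white}{wh}
\DeclareMathOperator{\black}{bl}
\DeclareMathOperator{\total}{tot}
\DeclareMathOperator{\tr}{tr}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ch}[1]{\langle #1\rangle}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}

\title{Tensor products and evaluations of the\\ topological transition polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
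\maketitle

\begin{abstract}
We determine the full range of two identities of Ellis-Monaghan and Moffatt for the topological transition polynomial $Q(G;(\alpha,\beta,\gamma),t)$. Their expansion over $k$-valuations extends to every integer $t$, and their tensor product formula to every complex $t$. We then ask which weights tensor products can produce. For the Penrose polynomial we show that, up to a scalar, they produce every triple of rational functions of $t$. These results settle both problems posed by Ellis-Monaghan and Moffatt. For arbitrary weights we prove a density theorem, and we conclude with a complete classification of the complexity of evaluating $Q(G)$: it is \#P-hard at every algebraic point outside an explicit list, on which it takes polynomial time.
\end{abstract}

\noindent\textbf{AMS subject classification:} 05C31, 05C10, 68Q17.

\section{Introduction}

In this paper we study how the evaluations of the topological transition polynomial $Q(G)$ of an embedded graph are related to one another. We apply the results to the Penrose polynomial $P(G)$ and to the ribbon graph polynomial $R(G)$ of Bollob\'as and Riordan. (Notation is collected in Section~\ref{s.not}.)

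Our starting point is a pair of identities from Ellis-Monaghan and Moffatt's paper \cite{EMM}:
\begin{align}
Q(G;(\alpha,\beta,\gamma),k)&=\sum_{\phi}(\alpha+\beta+\gamma)^{\total(\phi)}\alpha^{\white(\phi)}\beta^{\black(\phi)}\gamma^{\cross(\phi)},\label{e.kval}\\
Q(G\otimes_\varphi H;(\alpha,\beta,\gamma),t)&=Q(G;(\kappa,\lambda,\mu),t).\label{e.tensor}
\end{align}
In \eqref{e.kval}, $k$ is a positive integer and $\phi$ ranges over the $k$-valuations of the medial graph. In \eqref{e.tensor}, $t\notin\{0,1,-2\}$, and $(\kappa,\lambda,\mu)$ solves a linear system determined by $H$. Two problems are posed in \cite[Section~6]{EMM}. The first is to find a version of \eqref{e.tensor} at $t=-2$. The second is to characterise the one-variable specialisations of $R(G)$ that \eqref{e.tensor} turns into Penrose polynomials.

We begin by removing the restrictions on the two identities. Theorem~\ref{t.signed} extends \eqref{e.kval} to all integers, adapting a construction that Regts and Sevenster \cite{RS} used for the circuit partition polynomial. Theorem~\ref{t.allt} shows that \eqref{e.tensor} holds for every $t$ and for every solution of the linear system, which settles the first problem. Both proofs are short.

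Equation~\eqref{e.tensor} belongs to a line of work that begins with Brylawski \cite{Bry} and Huggett and Moffatt \cite{HM}, and has since been extended to multimatroids \cite{MNT} and to the Bollob\'as--Riordan and Krushkal polynomials \cite{MT}. These papers compute the new weights from a given $H$. Our main results go in the opposite direction and determine which weights occur. In Theorem~\ref{t.univ} we prove that for \emph{every} non-zero $x\in\mathbb{Q}(t)^3$ there are an embedded graph $H$ and a non-zero $g\in\mathbb{Q}(t)$ such that
\[
P(G\otimes_\varphi H;t)=g^{e(G)}\,Q(G;x,t)\qquad\text{for all }G.
\]
Thus the specialisations in the second problem are exactly the $R(G;1+t/b,tb,1/t)$ with $b$ a non-zero rational function of $t$. In Theorem~\ref{t.dense} we treat arbitrary weights with at least two non-zero entries, and show that the weights obtainable from them are Zariski dense whenever $t\notin\{0,1,\pm2,4\}$.

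Jaeger, Vertigan and Welsh \cite{JVW} used Brylawski's formula to classify the evaluations of the Tutte polynomial by their complexity. The density theorem allows us to do the same for all four variables of $Q(G)$, in Theorem~\ref{t.dich}. Earlier work covers particular slices. Vertigan's theorem on planar graphs \cite{Ver} gives hardness at most points with $\gamma=0$, and the case $t=2$ is a six-vertex model, classified by Cai, Fu and Xia \cite{CFX}. We use both results. We also classify the coefficient of $t$ in $Q(G)$, which extends hardness results of Ge and \v{S}tefankovi\v{c} \cite{GS} and Whistler \cite{Whi} to all weights.

\section{Notation for embedded graphs}\label{s.not}

\subsection{Topological graph polynomials}
We follow the conventions of \cite{EMM}. An \emph{embedded graph} $G$ is a ribbon graph, which need not be orientable. Its numbers of vertices, edges, components and faces are $v(G)$, $e(G)$, $c(G)$ and $f(G)$, and $r(G)=v(G)-c(G)$. We write $G^*$ for its geometric dual, $G^\times$ for its Petrie dual, and $G^{\tau(A)}$ for the result of half-twisting the edges in $A$. Plane graphs are connected.

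At each vertex of the medial graph $G_m$ there are three \emph{transitions}, or ways of pairing the four half-edges. They are called white, black and crossing, and we number them $1,2,3$. A \emph{state} $s$ chooses a transition at each vertex, and so splits $G_m$ into $c(s)$ closed curves. Given $w=(w_1,w_2,w_3)=(\alpha,\beta,\gamma)$, let $\omega(s)$ be the product of the weights $w_i$ of the chosen transitions. Then
\[
Q(G;w,t)=\sum_s\omega(s)\,t^{c(s)} .
\]
We need the following specialisations (see \cite[Section~4]{EMM}):
\begin{equation}\label{e.spec}
Q(G;(1,0,-1),t)=P(G;t),\qquad Q(G;(b,1,0),t)=t^{c(G)}b^{r(G)}R(G;1+t/b,tb,1/t).
\end{equation}
For plane $G$, $R(G;x,y-1,z)$ is the Tutte polynomial $T(G;x,y)$, so
\begin{equation}\label{e.plane}
Q(G;(t,1,0),t)=t^{v(G)}\,T(G;2,1+t^2).
\end{equation}

\subsection{Networks and tangles}\label{ss.tangle}
A \emph{network} $N$ is a $4$-regular graph in which the half-edges at each vertex are numbered $0,1,2,3$. Loops, multiple edges and free loops are allowed. Transition $i$ is the one that pairs $0$ with $i$. If each vertex is given its own weight vector, the state sum above defines $Q(N)$, which is linear in each of these vectors.

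Medial graphs are networks. Conversely, every network is a medial graph with the same three transitions at each vertex (compare \cite{EMM12}). To see this, take the curves of the all-black state as the circles of an arrow presentation. At each vertex, put arrows on the two arcs so that the white transition joins heads to tails.

A \emph{tangle} $L$ is defined like a network, but has four free \emph{ends} numbered $0,1,2,3$. Its \emph{signature} $[L]$ is the vector whose $i$th entry is the sum of $\omega(s)t^{c(s)}$ over the states joining end $0$ to end $i$, where $c(s)$ counts only closed curves. (Ge and \v{S}tefankovi\v{c} \cite{GS} use these signatures, and the product below, at $t=0$.) Grouping states by how they pair the ends gives the \emph{substitution rule}: replacing a vertex of weight $[L]$ by $L$ changes neither the value of a network nor the signature of a tangle. The standard basis vectors $\be_1,\be_2,\be_3$ are signatures of tangles without vertices. Renumbering the ends permutes the entries of a signature arbitrarily. We put $\bu=(1,1,1)$.

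Join ends $1$ and $2$ of a tangle with signature $x$ to ends $0$ and $3$, respectively, of a tangle with signature $y$. The result has signature
\[
x\circ y=\big(x_1y_1+x_2y_2,\ x_1y_2+x_2y_1,\ x_3(y_1+y_2)+(x_1+x_2)y_3+tx_3y_3\big).
\]
This product has identity $\be_1$, and powers of vectors refer to it. The three \emph{characters}
\[
p=x_1+x_2+tx_3,\qquad q=x_1+x_2,\qquad r=x_1-x_2
\]
are multiplicative. If $t\ne0$ they determine $x$, and we write $x=\ch{p,q,r}$.

Let $H$ be an embedded graph with a non-loop edge $e$. Deleting from $H_m$ the vertex corresponding to $e$ leaves a tangle $L_{H,e}$. The tensor product $G\otimes_\varphi H$ replaces each edge of $G$ by a copy of $H-e$, using identifying maps $\varphi$. Whatever $\varphi$ is, the medial graph of $G\otimes_\varphi H$ is obtained by substituting $L_{H,e}$ for each vertex of $G_m$.

Say that a tangle has \emph{type} $i$ if its all-black state joins end $0$ to end $i$. Attaching the ends of a tangle to one new vertex gives a medial graph $H_m$ and an edge $e$ of $H$. Since the all-black curves are the vertices of $H$, the edge $e$ is a non-loop exactly when the tangle has type $2$.

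\section{$k$-valuations at all integers}\label{s.kval}

A \emph{$k$-valuation} of $G_m$ is an edge $k$-colouring in which each colour occurs an even number of times at each vertex. A vertex is \emph{total} if it sees one colour. Otherwise it is \emph{white}, \emph{black} or \emph{crossing}, according to the transition that pairs equal colours. The exponents in \eqref{e.kval} count the vertices of each kind. That identity says that at $t=k$ we may replace each transition by a product of two Kronecker deltas and sum over all edge colourings. We will use it in this form, which applies equally to networks and tangles.

To reach negative integers we use colours that carry a sign. The idea goes back to Penrose \cite{Pen}, and our signs are those of Regts and Sevenster \cite{RS}.

\begin{definition}
A \emph{$(k,l)$-valuation} $\phi$ of $G_m$ is a $(k+l)$-valuation together with an orientation of the edges in the last $l$ colours, which we call \emph{directed}. In each directed colour, in-degree must equal out-degree at every vertex.

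Let $D(\phi)$ be the set of total vertices with a directed colour, and let $\total(\phi)$ count the other total vertices. At $v\in D(\phi)$ exactly two transitions $i_v<j_v$ pair incoming with outgoing half-edges. Choosing $i_v$ at each such vertex, and pairing equal colours elsewhere, splits the directed edges into closed curves. Let $d(\phi)$ be their number.
\end{definition}

\begin{theorem}\label{t.signed}
Let $G$ be an embedded graph, $w=(\alpha,\beta,\gamma)$, and $k,l\ge0$ be integers. Then
\[
Q(G;w,k-2l)=\sum_\phi(-1)^{d(\phi)}(\alpha+\beta+\gamma)^{\total(\phi)}\alpha^{\white(\phi)}\beta^{\black(\phi)}\gamma^{\cross(\phi)}\prod_{v\in D(\phi)}(w_{i_v}-w_{j_v}),
\]
where the sum is over the $(k,l)$-valuations of $G_m$.
\end{theorem}

\begin{proof}
Expand $(k-2l)^{c(s)}$ by giving each curve of $s$ either an undirected colour, with weight $1$, or a directed colour and a direction, with weight $-1$. Each choice gives a $(k,l)$-valuation $\phi$. The states that give a fixed $\phi$ have a forced transition at each non-total vertex, any transition at each undirected total vertex, and transition $i_v$ or $j_v$ at each $v\in D(\phi)$. Switching between $i_v$ and $j_v$ either merges two directed curves or splits one in two, and so changes the sign. Summing over these states gives the term displayed.
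\end{proof}

The case $l=0$ is \eqref{e.kval}. In \cite{EMM}, the Penrose polynomial is interpreted at negative integers only when $G^{*\times}$ is orientable. Taking $w=(1,0,-1)$ gives an interpretation for all $G$.

\begin{evaluation}
For every embedded graph $G$,
\[
P(G;k-2l)=\sum_\phi(-1)^{d(\phi)+\cross(\phi)}\,2^{h(\phi)},
\]
where $\phi$ ranges over the $(k,l)$-valuations with $\black(\phi)=\total(\phi)=0$, and $h(\phi)$ counts the $v\in D(\phi)$ with $(i_v,j_v)=(1,3)$.
\end{evaluation}

\begin{remark}
Theorem~\ref{t.signed} has the largest possible range, even if isolated vertices are excluded (compare the remark on non-integer evaluations in \cite{RS}). A vertex carrying a loop, whose two halves are paired by transition $i$, acts as the scalar $a_i=\alpha+\beta+\gamma+(t-1)w_i$. If $t=0$ or all $a_i=0$, then $Q$ vanishes on every graph with an edge. Otherwise, a cycle of $n$ such vertices has value $ta_i^n$ with $ta_i\ne0$. Any model with finitely many colours, local vertex weights, and a sign for each directed curve gives this cycle the value $\tr B_0^n-\tr B_1^n$ for two fixed matrices $B_0$ and $B_1$. Equality for all $n\ge1$ makes $t$ the difference of the multiplicities of $a_i$ as an eigenvalue of $B_0$ and of $B_1$. So $t$ is an integer.
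\end{remark}

\section{Tensor products and the Penrose polynomial}\label{s.tensor}

\subsection{The tensor product formula for all $t$}
Ellis-Monaghan and Moffatt proved the following theorem for $t\notin\{0,1,-2\}$, where the system has a unique solution. Moffatt, Noble and Thompson \cite{MNT} solve the corresponding system over a polynomial ring.

\begin{theorem}\label{t.allt}
Let $H$ be an embedded graph with a non-loop edge $e$, and let $w\in\mathbb{C}^3$ and $t\in\mathbb{C}$. The system
\begin{equation}\label{e.system}
\Gamma x=\begin{pmatrix}Q(H/e;w,t)\\ Q(H-e;w,t)\\ Q(H^{\tau(e)}/e;w,t)\end{pmatrix},
\qquad\text{where}\quad
\Gamma=t\begin{pmatrix}t&1&1\\1&t&1\\1&1&t\end{pmatrix},
\end{equation}
has a solution. Every solution $x$ satisfies $Q(G\otimes_\varphi H;w,t)=Q(G;x,t)$ for all $G$ and $\varphi$.
\end{theorem}

\begin{proof}
Joining the like-numbered ends of tangles with signatures $x$ and $y$ gives a network of value $x^{\mathsf T}\Gamma y$. Closing $L_{H,e}$ in this way with $\be_1$, $\be_2$ and $\be_3$ gives the medial graphs of $H/e$, $H-e$ and $H^{\tau(e)}/e$. Hence $[L_{H,e}]$ solves \eqref{e.system}, and it satisfies the formula by the substitution rule.

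Let $x$ and $x'$ be two solutions. Changing the weight of one vertex of a network from $x'$ to $x$ changes its value by $(x-x')^{\mathsf T}\Gamma y=0$, where $y$ is the signature of the rest of the network. Changing the vertices one at a time gives $Q(G;x',t)=Q(G;x,t)$.
\end{proof}

\begin{remark}\label{r.null}
At $t=-2$ the kernel of $\Gamma$ is spanned by $\bu$. So the value of a network at $t=-2$ depends on each vertex weight only modulo $\bu$. A remark in \cite[Section~6]{EMM} asserts that the formula fails at $t=-2$, on the grounds that every triple solves \eqref{e.system} when its right-hand side is zero. In fact only the multiples of $\bu$ do.
\end{remark}

\subsection{The weights produced by the Penrose polynomial}
In \cite{EMM}, doubling edges is shown to give $(\kappa,\lambda,\mu)=(t-2,1,0)$ from the Penrose weights, and hence a specialisation of $R(G)$. Our first main theorem shows that, up to a scalar, all weights arise from some $H$.

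\begin{theorem}\label{t.univ}
Let $t$ be an indeterminate and $x\in\mathbb{Q}(t)^3$ be non-zero. There are an embedded graph $H$, a non-loop edge $e$ of $H$, and a non-zero $g\in\mathbb{Q}(t)$ such that $[L_{H,e}]=gx$ at the weights $(1,0,-1)$. Consequently
\[
P(G\otimes_\varphi H;t)=g^{e(G)}Q(G;x,t)\qquad\text{for all $G$ and $\varphi$}.
\]
\end{theorem}

Products and permutations give no evident way to divide. We obtain one from the skew-symmetric map
\[
Jx=(x_3-x_2,\ x_1-x_3,\ x_2-x_1).
\]
Call a vertex of weight $(1,0,-1)$ a \emph{Penrose vertex}.

\begin{lemma}\label{l.J}
There is a tangle, made of three Penrose vertices and one vertex of arbitrary weight $x$, whose signature is $\pm(t-2)Jx$.
\end{lemma}

\begin{proof}
Join three Penrose vertices in a triangle, so that at each of them the black transition pairs the two triangle edges. At the $i$th of these vertices, one remaining half-edge becomes end $i$, and the other is joined to half-edge $i$ of the vertex of weight $x$. Half-edge $0$ of that vertex becomes end $0$.

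Signatures are polynomials in $t$, so we may assume that $t=k\ge3$ is an integer and use colourings. The three products of deltas are then linearly independent. Let $U_{ab}$ be the $k\times k$ matrix units and $E_{ab}=U_{ab}-U_{ba}$. Suppose that end $i$ has colour $b_i$, and half-edge $i$ of the fourth vertex has colour $a_i$. Summed over the colours of its own edges, the triangle contributes $\tr(E_{a_1b_1}E_{a_2b_2}E_{a_3b_3})$, up to a fixed sign.

For $x=\be_1$ we put $a_1=b_0$ and sum over $a_2=a_3=a$. Since
\[
\sum_aE_{ab_2}E_{ab_3}=(2-k)U_{b_2b_3}-\delta_{b_2b_3}I,
\]
the result is $(k-2)(\delta_{b_0b_2}\delta_{b_1b_3}-\delta_{b_0b_3}\delta_{b_1b_2})$. This represents $(k-2)(\be_2-\be_3)=(k-2)J\be_1$. The cases $x=\be_2$ and $x=\be_3$ follow from the cyclic symmetry of the trace, and the general case by linearity.
\end{proof}

The plane $\Sigma=\{x: x_1+x_2+x_3=0\}$ is the image of $J$, and $-J^2/3$ is the projection onto $\Sigma$ along $\bu$. Up to scalars, the non-zero vectors of $\Sigma$ are
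\[
\sigma(z)=(1+z,1-z,-2)=2\ch{1-t,1,z}\qquad\text{and}\qquad\sigma(\infty)=(1,-1,0).
\]
In particular, a Penrose vertex has weight $\sigma(1)/2$. Exchanging entries $1$ and $2$, exchanging entries $2$ and $3$, and applying $J$ act on the parameter by
\begin{equation}\label{e.mob}
z\mapsto-z,\qquad z\mapsto\psi(z):=\frac{z+3}{z-1},\qquad z\mapsto-\frac3z,
\end{equation}
respectively. A direct calculation gives
\begin{equation}\label{e.shift}
-\psi\big(1/\psi(z)\big)=z+2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t.univ}]
Put $K=\mathbb{Q}(t)$. Call a non-zero vector in $K^3$ \emph{realisable} if it is proportional to the non-zero signature of a tangle of Penrose vertices. Realisable vectors are closed under permutations, products and $J$, whenever the result is non-zero. We show in turn that $\Sigma$ is realisable, that all of $K^3$ is, and that the type can be chosen.

\emph{Step 1.} Let $Z\subseteq K\cup\{\infty\}$ be the set of $z$ for which $\sigma(z)$ is realisable. It contains $1$ and is preserved by the maps \eqref{e.mob}, so it also contains $-1$, $\infty$ and $0$. For finite $z$ and $z'$,
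\[
\sigma(z)\circ\sigma(z')=(2+2zz',\ 2-2zz',\ 4t-8).
\]
Applying $J^2$ gives a non-zero multiple of $\sigma(\theta zz')$, where $\theta=3/(5-2t)$.

Let $Z^\times=Z\setminus\{0,\infty\}$. The set $\theta Z^\times$ is closed under multiplication and under $\zeta\mapsto c/\zeta$, where $c=-3\theta^2$. It therefore contains $c=\zeta\cdot c/\zeta$ and $1/c=c/c^2$. So it is closed under inversion, and is a group. It contains $\theta$, because $1\in Z$. Hence $Z^\times=\theta Z^\times$ is a group containing $\theta$ and $-1$.

Now $Z$ is preserved by $z\mapsto1/z$, and so by \eqref{e.shift} it is preserved by $z\mapsto z+2$. Thus $2\in Z$, and $Z$ is preserved by $z\mapsto(2z+2)/2=z+1$. Since $z+z'=z'(z/z'+1)$, the set $Z\setminus\{\infty\}$ is closed under addition. It is therefore a field containing $\theta$, and so equals $K$. Hence every non-zero vector of $\Sigma$ is realisable.

\emph{Step 2.} Multiplying $\Sigma$ by $\sigma(1)$ gives the plane $p=(1-t)^2q$, that is, $x_3=(t-2)(x_1+x_2)$. After a permutation, every non-zero vector of the plane
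\[
\Pi:\quad x_1=(t-2)(x_2+x_3)
\]
is realisable. Since $\Pi$ does not contain $(1,-1,0)$, which spans the common kernel of $p$ and $q$, the map $x\mapsto(p,q)$ is a bijection from $\Pi$ to $K^2$. On $\Pi$, the character $r$ vanishes only on the multiples of
\[
(t-2,\ t-2,\ 3-t)=\ch{-(t-1)(t-4),\ 2(t-2),\ 0}.
\]
Multiply the other vectors of $\Pi$ by $\ch{1-t,1,z}$, with $z\in K$ arbitrary. This realises every $\ch{p,q,r}$ with $(p,q)\ne(0,0)$, except possibly those for which $p/q$ takes one particular finite non-zero value. Such an exception equals
\[
\ch{p/(1-t),q,r}\circ\ch{1-t,1,1},
\]
and both factors are realisable. Finally, if $(p,q)=(0,0)$ then the vector is a multiple of $\sigma(\infty)$. So every non-zero vector of $K^3$ is realisable.

\emph{Step 3.} The product of two Penrose vertices has signature $(1,0,t-2)$ and type $1$, since $\be_2\circ\be_2=\be_1$. Exchanging ends $1$ and $3$ gives a tangle of type $3$ with signature
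\[
y=(t-2,0,1)=\ch{2t-2,\ t-2,\ t-2},
\]
which is invertible. A product has type $3$ whenever one factor does. By Step 2, $x=y\circ(y^{-1}\circ x)$ is therefore realised by a tangle of type $3$. As $x$ is arbitrary, exchanging ends $2$ and $3$ shows that every $x$ is realised by a tangle of type $2$. By Section~\ref{ss.tangle}, such a tangle is $L_{H,e}$ with $e$ a non-loop edge. The formula follows from the substitution rule and the homogeneity of $Q$.
\end{proof}

We can now answer the second problem of \cite{EMM}.

\begin{corollary}
The specialisations of $R(G)$ obtained from the Penrose polynomial by a tensor product with $\mu=0$ and $\kappa\lambda\ne0$ are precisely the $R(G;1+t/b,tb,1/t)$ with $b\in\mathbb{Q}(t)\setminus\{0\}$. For each such $b$ there are $H$ and a non-zero $g\in\mathbb{Q}(t)$ such that, for all $G$,
\[
P(G\otimes_\varphi H;t)=g^{e(G)}\,t^{c(G)}\,b^{r(G)}\,R(G;1+t/b,tb,1/t).
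\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t.univ} to $(b,1,0)$ and use \eqref{e.spec}. Conversely, signatures of tangles of Penrose vertices lie in $\mathbb{Z}[t]^3$, so $b=\kappa/\lambda$ lies in $\mathbb{Q}(t)$.
\end{proof}

\section{Tensor products at arbitrary weights}\label{s.dense}

Theorem~\ref{t.univ} does not hold for all weights, since non-negative weights give signatures with non-negative coefficients. We show that it does hold after taking closures. Fix $w\in\mathbb{C}^3$ and $t\in\mathbb{C}$. In this section a \emph{signature} is a non-zero signature of a tangle whose vertices all have weight $w$, taken up to a scalar. Let $Y$ be the Zariski closure of the set of signatures in the complex projective plane $\bP^2$.

For $t\ne0$, the points of $\bP^2$ with $pqr\ne0$ form a group $\bT\cong(\mathbb{C}^\times)^2$ under $\circ$. The set $\bG=Y\cap\bT$ is a closed submonoid of $\bT$, and hence a subgroup. Let $\bG^0$ be its identity component.

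\begin{theorem}\label{t.dense}
Suppose that $t\notin\{0,1,2,-2\}$ and that $w$ has at least two non-zero entries. If $t\ne4$, then $\bG^0=\bT$, and so $Y=\bP^2$. If $t=4$, then the closure of $\bG^0$ is either $\bP^2$ or the conic $x_1x_2+x_2x_3+x_3x_1=0$.
\end{theorem}

\begin{lemma}\label{l.inf}
Under the hypotheses of Theorem~\ref{t.dense}, $Y$ is infinite.
\end{lemma}

\begin{proof}
Suppose that $Y$ is finite. By taking powers we see that the ratio of two non-zero characters of a signature is a root of unity. This has three consequences.
\begin{enumerate}
\item[(a)] The non-zero characters of a signature have equal modulus.
\item[(b)] Replacing each non-zero character of a signature by $1$ gives a signature.
\item[(c)] The ratio of two non-zero entries of a signature is $\pm1$ or purely imaginary.
\end{enumerate}
Here (c) is (a) applied to $x_1+x_2$ and $x_1-x_2$, after a permutation.

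We claim that no signature has exactly one zero entry. Suppose that $(1,0,\rho)=\ch{1+t\rho,1,1}$ is a signature, with $\rho\ne0$. Then so is $(1,0,1/\rho)$. If $\rho$ is purely imaginary, then $t\rho$ and $t/\rho$ point in opposite directions, and one of them has non-negative real part. Then $|1+t\rho|>1$ or $|1+t/\rho|>1$, contrary to (a). So $\rho=\pm1$.

The square of $(1,0,\rho)$ is $(1,0,t+2\rho)$, so by the same argument $t+2\rho\in\{0,1,-1\}$. As $t\ne\pm2$, either $t=-3\rho$ or $t=-\rho$. In the first case $1+t\rho=-2$, contrary to (a). In the second case $\rho=1$, because $t\ne1$. But then $(1,1,0)\circ(1,0,1)=(1,1,2)$ is a signature, contrary to (c). This proves the claim.

It follows that $w$ has no zero entry. Its entries cannot all have purely imaginary ratios, so by (c) we may assume that $w_1=\pm w_2$. If $w_1=-w_2$, then (b) gives the signature $\ch{1,0,1}$, which is proportional to $(t,-t,2)$. If $w_1=w_2$, then (b) gives $\ch{1,1,0}$ or $\ch{0,1,0}$. These are proportional to $(1,1,0)$, which the claim excludes, and to $(-t,-t,2)$. In all cases $(2,\pm t,-t)$ is a signature for one choice of sign. By (c), and since $t\ne\pm2$, the number $t$ is purely imaginary. This signature has $q=2\pm t$ and $p=q+|t|^2$, so $|p|>|q|>0$. This contradicts (a).
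\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.dense}]
By Lemma~\ref{l.inf}, $Y$ contains an irreducible curve. Since $t\ne0,1$, a cyclic permutation of the entries sends none of the lines $p=0$, $q=0$, $r=0$ to one of these three lines. As $Y$ is invariant under permutations, it contains a curve that meets $\bT$. So $\bG^0$ has dimension $1$ or $2$. In the latter case $\bG^0=\bT$.

Suppose that $\bG^0$ has dimension $1$. Near $\be_1$ the set $Y$ coincides with the smooth curve $\bG^0$. Use the local coordinates $\xi=x_2/x_1$ and $\eta=x_3/x_1$, in which
\[
\frac qr=\frac{1+\xi}{1-\xi},\qquad\frac pq=1+\frac{t\eta}{1+\xi}.
\]
Exchanging $x_2$ and $x_3$ fixes $\be_1$ and preserves $Y$. So the curve is symmetric in $\xi$ and $\eta$, and its tangent at $\be_1$ is $\eta=\varepsilon\xi$ with $\varepsilon=\pm1$.

On a one-dimensional subtorus, $\log(p/q)$ and $\log(q/r)$ satisfy a linear relation. To first order they equal $t\eta$ and $2\xi$, so this relation is $\log(p/q)=\frac{\varepsilon t}{2}\log(q/r)$. The curve is therefore $\eta=F(\xi)$, where
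\begin{align*}
F(\xi)&=\frac{1+\xi}{t}\left(\Big(\frac{1+\xi}{1-\xi}\Big)^{\varepsilon t/2}-1\right)\\
&=\varepsilon\xi+\Big(\varepsilon+\frac t2\Big)\xi^2+\Big(\frac t2+\varepsilon\,\frac{t^2+2}{6}\Big)\xi^3+O(\xi^4).
\end{align*}
By symmetry, $F(F(\xi))=\xi$. On the other hand, the expansion gives
\[
F(F(\xi))=\begin{cases}\xi+(t+2)\xi^2+O(\xi^3)&\text{if }\varepsilon=1,\\[2pt] \xi-\frac16(t-2)(t-4)\xi^3+O(\xi^4)&\text{if }\varepsilon=-1.\end{cases}
\]
Since $t\ne\pm2$, we must have $\varepsilon=-1$ and $t=4$. The curve is then $pq=r^2$, and at $t=4$ we have $pq-r^2=4(x_1x_2+x_2x_3+x_3x_1)$.
\end{proof}

\section{The complexity of evaluations}\label{s.comp}

Throughout this section, $t$ and all weights are fixed algebraic numbers, and reductions are polynomial-time Turing reductions. We use two known classifications.

\begin{theorem}[Vertigan \cite{Ver}]\label{t.ver}
For algebraic $x$ and $y$, computing $T(G;x,y)$ for planar $G$ is \#P-hard unless $(x-1)(y-1)\in\{1,2\}$, or $(x,y)$ is one of $(1,1)$, $(-1,-1)$, $(j,j^2)$, $(j^2,j)$, where $j=\exp(2\pi\sqrt{-1}/3)$.
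\end{theorem}

With \eqref{e.plane} this shows that
\begin{equation}\label{e.base}
\text{computing $Q(G;(t,1,0),t)$ for plane $G$ is \#P-hard if $t^2\notin\{0,1,2\}$.}
\end{equation}

In the \emph{symmetric six-vertex model} with weights $(a_1,a_2,a_3)$, one sums over the Eulerian orientations of a network. A vertex has weight $a_i$ if transition $i$ pairs its two incoming half-edges.

\begin{theorem}[Cai, Fu and Xia \cite{CFX}]\label{t.cfx}
The symmetric six-vertex model is computable in polynomial time if its weights are a permutation of $(a,b,0)$ with $ab(a^4-b^4)=0$. Otherwise it is \#P-hard.
\end{theorem}

This is the symmetric case of the main theorem of \cite{CFX}, whose tractable cases are the affine functions, the functions of product type, and those with a zero in each complementary pair of configurations. For symmetric weights, each of these forces one weight to vanish. The vertex function is then given on its support by the matrix $\left(\begin{smallmatrix}a&b\\b&a\end{smallmatrix}\right)$, and is affine or of product type exactly when $ab=0$ or $a^4=b^4$.

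We now state the classification for $Q(G)$.

\begin{theorem}\label{t.dich}
Let $w=(\alpha,\beta,\gamma)$ and $t$ be algebraic. Computing $Q(G;w,t)$ for an embedded graph $G$ is \#P-hard, except in the following cases, where it takes polynomial time:
\begin{enumerate}
\item[(i)] $t\in\{0,1\}$;
\item[(ii)] at most one of $\alpha,\beta,\gamma$ is non-zero;
\item[(iii)] $t=-2$ and two of $\alpha,\beta,\gamma$ are equal;
\item[(iv)] $t=2$ and $w$ is a permutation of a multiple of $(1,-1,y)$, where $y\in\{0,\pm1,\pm\sqrt{-1}\}$.
\end{enumerate}
\end{theorem}

\subsection{Changing the weights}
The first lemma combines Theorem~\ref{t.dense} with interpolation, as in \cite{JVW}.

\begin{lemma}\label{l.interp}
Assume the hypotheses of Theorem~\ref{t.dense}. Let $W$ be a finite set of algebraic vectors representing points in the closure of $\bG^0$. Then evaluating networks with weights in $W\cup\{w\}$ reduces to computing $Q(G;w,t)$.
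\end{lemma}

\begin{proof}
The signatures that lie in $\bT$ are dense in $\bG$. Choose finitely many of them, $x^{(1)},\dots,x^{(m)}$, so that the closure $\bG'$ of the monoid they generate has the largest possible dimension. Then $\bG'$ is a group, and by maximality every signature in $\bT$ has a power in $\bG'$.

We claim that $\bG^0\subseteq\bG'$. If not, some character $\chi$ of $\bT$ is trivial on $\bG'$ and takes infinitely many values on $\bG^0$. Its values on signatures are roots of unity in the number field $\mathbb{Q}(\alpha,\beta,\gamma,t)$, and there are finitely many of these. This contradicts density and proves the claim.

We now eliminate the elements of $W$ one at a time. Let $N$ have $n$ vertices of weight $y\in W$. If these are all given the weight $\ch{p,q,r}$ instead, the value becomes $\sum_Mc_MM(p,q,r)$, where $M$ ranges over the $D=\binom{n+2}{2}$ monomials of degree $n$. Put two monomials in the same class if they agree at each $x^{(i)}$. They then agree on all products of the $x^{(i)}$. By homogeneity and the claim, they also agree at $y$. So it suffices to find the sum of the $c_M$ over each class.

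Replace the $n$ vertices by tangles with signature $(x^{(1)})^{a_1}\circ\dots\circ(x^{(m)})^{a_m}$, for each choice of $0\le a_1,\dots,a_m<D$. Since $m$ is fixed, this gives polynomially many networks of polynomial size. Their values are
\[
\sum_Mc_M\prod_{i=1}^mM(x^{(i)})^{a_i}.
\]
The classes correspond to at most $D$ distinct points $(M(x^{(i)}))_i$ of $\mathbb{C}^m$. Any function on these points is given by a polynomial of degree less than $D$ in each variable. Hence the resulting linear system determines the class sums.
\end{proof}

\subsection{Changing the value of $t$}
At $t=-1$ and $t=\pm\sqrt2$, the statement \eqref{e.base} is not available. We handle these values by lowering $t$ by one. The proof uses a Gaussian vector, as Moore and Russell \cite{MR} do for circuit partitions. It also uses a shuffle by lazy swaps, as in \cite{AH,GS}.

\begin{lemma}\label{l.lower}
Let $t\in\{-1,\sqrt2,-\sqrt2\}$, let $x$ be an algebraic vector, and let
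\[
W=\big\{x,\ (1,0,-1),\ \ch{1,1,-1/3},\ \ch{1/(1-t),1,1}\big\}.
\]
Then computing $Q(G;x,t-1)$ for plane $G$ reduces to evaluating, at $t$, networks with weights in $W$.
\end{lemma}

\begin{proof}
We may assume that $G$ has an edge. Let $G_m$ have $m$ edges, and give its vertices weight $x$. Subdivide each edge by a Penrose vertex whose white transition pairs the two halves of that edge. This leaves $2m$ unattached half-edges. For a perfect matching $M$ of these, let $N_M$ be the network obtained by joining them according to $M$. We claim that
\begin{equation}\label{e.wick}
\sum_MQ(N_M)=t(t+2)\cdots(t+2m-2)\,Q(G;x,t-1).
\end{equation}

Both sides are polynomials in $t$, so it suffices to check this when $t=k\ge2$ is an integer. Let $\mathbf v$ be a standard Gaussian vector in $\mathbb{R}^k$. By Wick's formula, summing over $M$ is the same as attaching $\mathbf v$ to every unattached half-edge and taking the expectation. Each Penrose vertex then acts on its edge as $|\mathbf v|^2I-\mathbf v\mathbf v^{\mathsf T}$, which is $|\mathbf v|^2$ times a projection of rank $k-1$. So a state $s$ of $G_m$ contributes $\omega(s)|\mathbf v|^{2m}(k-1)^{c(s)}$. Since $\mathbb{E}|\mathbf v|^{2m}=k(k+2)\cdots(k+2m-2)$, Equation~\eqref{e.wick} follows. For our three values of $t$ the prefactor is non-zero.

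Next we express the left-hand side by a single network. Extend the unattached half-edges to $2m$ parallel strands, and close their far ends by a fixed matching. A vertex of weight $(i,1,0)$ placed across strands $i$ and $n$ can be made to leave them alone with weight $i$, and to exchange them with weight $1$. After normalisation, this is a swap with probability $1/(i+1)$. Performing these swaps for $i=1,\dots,n-1$ leaves a uniformly random one of the first $n$ strands in position $n$. Doing so for $n=2m,2m-1,\dots,2$ therefore gives a uniformly random permutation, and hence a uniformly random matching. The resulting network has $O(m^2)$ vertices, and its value is a known non-zero multiple of $\sum_MQ(N_M)$.

It remains to build $(i,1,0)$ from $W$, for $i<2m$. Multiplication by $\ch{1,1,-1/3}$ sends $\sigma(z)$ to $\sigma(-z/3)$. Combined with Lemma~\ref{l.J} it performs $z\mapsto1/z$, so by \eqref{e.mob} and \eqref{e.shift} we can perform $z\mapsto z+2$ with a bounded number of vertices. Starting from a Penrose vertex, we reach $z=2i+1$ with $O(i)$ vertices, and then
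\[
z=\psi(-2i-1)=\frac{i-1}{i+1}.
\]
Multiplying by $\ch{1/(1-t),1,1}$ now gives a multiple of $\ch{i+1,i+1,i-1}=(i,1,0)$. Each step is one of a fixed set of linear maps that are injective on $\Sigma$. So the multiple is non-zero and can be computed in polynomial time.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{t.dich}]
For non-empty $G$ we have $Q(G;w,0)=0$ and $Q(G;w,1)=(\alpha+\beta+\gamma)^{e(G)}$. In case (ii) at most one state contributes. Case (iii) reduces to case (ii) by Remark~\ref{r.null}. From now on we assume that none of (i)--(iii) holds.

\emph{The case $t=2$.} Expanding $2^{c(s)}$ over the orientations of the curves identifies $Q$ with the symmetric six-vertex model with weights $(\beta+\gamma,\alpha+\gamma,\alpha+\beta)$. Every network is a medial graph, so the two problems are equivalent. By Theorem~\ref{t.cfx}, the problem is \#P-hard unless one of these weights vanishes. If one does, we may take $w=(1,-1,y)$ after permuting and scaling, since (ii) is excluded. The other two weights are then $a=y-1$ and $b=y+1$, and
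\[
ab(a^4-b^4)=-8y(y^2-1)(y^2+1).
\]
So the problem takes polynomial time in case (iv), and is \#P-hard otherwise.

\emph{The case $t=-2$.} The numbers $\alpha,\beta,\gamma$ are distinct, and so form a possibly degenerate triangle in $\mathbb{C}$. Permute them so that its angle at $\gamma$ is less than $\pi/2$. The characters of $w$ include $p=(\alpha-\gamma)+(\beta-\gamma)$ and $r=(\alpha-\gamma)-(\beta-\gamma)$, and these satisfy $|p|>|r|>0$.

At $t=-2$ we have $\ch{0,1,0}=\bu/2$. By Remark~\ref{r.null}, if $G$ has $n$ edges then
\[
Q(G;\ch{p',q',r'},-2)=\sum_{j=0}^nc_j\,(p')^j(r')^{n-j}
\]
for some $c_j$ depending only on $G$. Substituting tangles with signatures $w,w^2,\dots,w^{n+1}$ gives a non-singular Vandermonde system for the $c_j$. We can therefore compute $Q(G;(-2,1,0),-2)$, which is \#P-hard by \eqref{e.base}.

\emph{The case $t=4$.} The vector $(6,3,-2)$ lies on the conic of Theorem~\ref{t.dense}, so by Lemma~\ref{l.interp} we can compute $Q(G;(6,3,-2),4)$. We claim that
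\begin{equation}\label{e.square}
Q(G;(6,3,-2),4)=Q(G;y,-2)^2,\qquad\text{where }y=(-2,1,0).
\end{equation}
The right-hand side is a sum over pairs of states, in which each vertex carries the tensor $y\otimes y$. By Remark~\ref{r.null} we may work modulo $\bu$ in each factor. Then $\be_3\equiv-\be_1-\be_2$, so
\[
y\otimes y\equiv6\,\be_1\otimes\be_1+3\,\be_2\otimes\be_2-2\,\be_3\otimes\be_3 .
\]
With this tensor only pairs of equal states contribute, and each curve has weight $(-2)^2$. This proves \eqref{e.square}. For plane $G$ its right-hand side is $4^{v(G)}T(G;2,5)^2$. Since $T(G;2,5)$ is a positive integer, we can recover it, and Theorem~\ref{t.ver} applies.

\emph{All other $t$.} By Theorem~\ref{t.dense} and Lemma~\ref{l.interp}, we can evaluate networks with any fixed finite set of algebraic weights. If $t\notin\{-1,\pm\sqrt2\}$, we use the weight $(t,1,0)$ and apply \eqref{e.base}. Otherwise, Lemma~\ref{l.lower} lets us compute $Q(G;(t-1,1,0),t-1)$ for plane $G$. Here $(t-1)^2$ is $4$ or $3\mp2\sqrt2$, so \eqref{e.base} again gives \#P-hardness.
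\end{proof}

Reading Theorem~\ref{t.dich} through \eqref{e.spec} gives the following.

\begin{corollary}
Let $t,x,y,z$ be algebraic, with $(x-1)yz^2=1$.
\begin{enumerate}
\item Computing $P(G;t)$ is \#P-hard unless $t\in\{0,1,2\}$.
\item Computing $R(G;x,y,z)$ is \#P-hard unless $z=1$ or $(x,y,z)=(-1,-2,\pm1/2)$.
\end{enumerate}
The exceptional cases take polynomial time.
\end{corollary}

The value $t=0$ is easy only because $t$ divides $Q(G)$. The natural quantity there is the coefficient $Q_1(G;w)$ of $t$, which is a weighted count of the Eulerian tours of $G_m$. Ge and \v{S}tefankovi\v{c} \cite{GS} proved that it is \#P-hard to compute for $w=(1,1,1)$. For $w=(1,1,0)$ it counts A-trails of $G_m$, or equivalently spanning quasi-trees of $G$, and hardness is proved in \cite{GS,Whi}.

\begin{proposition}
Computing $Q_1(G;w)$ is \#P-hard if $w$ has at least two non-zero entries, and takes polynomial time otherwise.
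\end{proposition}

\begin{proof}
If $w$ has at most one non-zero entry, then at most one state contributes. Suppose that it has at least two. The substitution rule holds for $Q_1$, with signatures taken at $t=0$.

Suppose that we can use a weight $x$ with $x_3\ne0$ and $q=x_1+x_2\ne0$. We show that we can then use $(x_1,x_2,h)$ for any algebraic $h$. At $t=0$, the power $x^k$ has characters $q^k$ and $r^k$, and third entry $kq^{k-1}x_3$. Giving the weight $x^k$ to $n$ chosen vertices of a network therefore yields a value $\sum_\zeta\zeta^kg_\zeta(k)$. Here $\zeta$ ranges over the distinct non-zero numbers $q^{n-j}r^j$, and the $g_\zeta$ are polynomials of degree at most $n$. The values for $k=1,\dots,(n+1)^2$ determine the $g_\zeta$, by a confluent Vandermonde system. The value with the weight $(x_1,x_2,h)$ at the chosen vertices is $\sum_\zeta\zeta\,g_\zeta(h/x_3)$, as required.

Some permutation $x$ of $w$ satisfies these conditions. If $x_1x_2\ne0$, apply the argument again to $(x_1,0,x_2)$, which is a permutation of $(x_1,x_2,0)$. In either case, after scaling and permuting, we can use $(1,0,h)$ for every algebraic $h$. We can therefore use $(1,1,0)\circ(2,0,1)=(2,2,2)$, and the result follows from \cite{GS}.
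\end{proof}

\begin{remark}
The tangles used here are in general not planar, and we do not classify the evaluations of $Q(G)$ on plane graphs. That classification is different. For example, $Q(G;(\alpha,\beta,0),\sqrt2)$ is a planar Ising partition function when $G$ is plane, and so is easy, whereas by Theorem~\ref{t.dich} it is \#P-hard in general when $\alpha\beta\ne0$.
\end{remark}

\end{document}
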